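\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title{Transitive Leibniz algebroids, differential graded Lie algebras and twistings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We classify all transitive Leibniz algebroids whose bracket is a first order differential operator. On an $n$-manifold their local isomorphism classes correspond bijectively to finite-dimensional data, built from a differential graded Lie algebra in degrees $-n-1,\dots,0$ and a representation. This removes from Baraglia's classification both the assumption of a local splitting and the assumption that the symmetries are closed forms. We prove that a local splitting always exists modulo a canonical subbundle which acts trivially, decide when it lifts, and give an example where it does not. Globally, the algebroids of a given local type are classified by flat superconnections up to gauge equivalence.
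\end{abstract}
\tableofcontents

\section{Introduction}
This article is about transitive Leibniz algebroids whose bracket is of first order. The class contains the transitive Lie and Courant algebroids and the generalized tangent bundles of exceptional generalized geometry. In all these examples the symmetries are made of vector fields and differential forms. We show that the Leibniz identity forces this, and we determine every member of the class, locally and globally.\\

The closest earlier result is due to Baraglia \cite[Theorem 6.1]{bar}. He describes the local structure of a transitive first order Leibniz algebroid under two further hypotheses. The first is that the anchor locally has a splitting closed under the bracket. The second is that the inner symmetries with zero anchor are the closed sections of a bundle of differential forms. He remarks that it seems difficult to find a transitive local algebroid violating the first hypothesis. His global results describe the twistings by inner automorphisms and by flat connections.

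Other classifications fix the symbol of the bracket in advance. This is so for transitive Lie algebroids \cite{mac}, transitive Courant algebroids \cite{sev}, \cite{csx}, \cite{bblm} and the exceptional algebroids treated case by case in \cite{bhvw}, \cite{bhvw2}, \cite{hv}, \cite{hmvw}. For a general symbol, Lima \cite{lima} gives sufficient conditions for splitting off the tangent bundle of an interval, and applies them to Courant algebroids. We assume nothing about the symbol, the symmetries or the existence of a splitting.\\

Section \ref{examp} gives three examples which lie outside the classification in \cite{bar}. In Section \ref{first} we introduce the largest subbundle $Z$ of the algebroid $E$ whose sections act trivially. In Section \ref{struct} we prove that $\ker\rho/Z$, where $\rho$ is the anchor, is a sum of exterior powers of $T^*M$ at each point, and that $E/Z$ is always locally split (Theorem \ref{split}).

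Section \ref{dbc} constructs a Leibniz algebroid from a triple $(A,V,\pi)$, where $(A,\delta)$ is a differential graded Lie algebra and $V$ is a representation with a surjection
\[
\pi : V \to \mathbb{R}^n \oplus \bigoplus_{k=1}^{n+1} \wedge^{k-1}(\mathbb{R}^n)^* \otimes A_{-k}.
\]
Writing $\pi v = X+u$, the bracket is
\[
\{v,w\} = \Lie_X w + (du+\delta u)\cdot w.
\]
Our main result is Theorem \ref{main} of Section \ref{local}: every transitive first order Leibniz algebroid is locally of this form, for a triple which is unique up to isomorphism. As in \cite{bar}, classification means a reduction to finite-dimensional algebra. The differential $\delta$ accounts for the failure of Baraglia's second hypothesis, and a non-split extension of $\gl(n,\mathbb{R})$-modules for the failure of the first. Example \ref{second} shows that the conclusion is false for brackets of second order.

In Section \ref{twist} we find all automorphisms and obtain the global classification (Theorem \ref{global}). Section \ref{egg} gives a criterion for the symbol alone to determine the algebroid locally, and applies it to exceptional generalized geometry.

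\section{Motivating examples}\label{examp}

\subsection{Transitive Courant algebroids}\label{excour}
Let $\mathfrak{q}$ be a Lie algebra with an invariant inner product. On $TM\oplus\mathfrak{q}\oplus T^*M$ there is the well known bracket
\[
\{X+a+\xi,Y+b+\eta\} = [X,Y]+(Xb-Ya+[a,b])+(\Lie_X\eta-i_Yd\xi+\langle da,b\rangle).
\]
A function $a$ with values in $\mathfrak{q}$ acts through the pair $(\ad_a,da)$. The $0$-form $\ad_a$ need not be closed. Instead its derivative is determined by the $1$-form $da$.

\subsection{The Romans mass}\label{exrom}
For $m\in\mathbb{R}$ consider $TM\oplus\mathbb{R}\oplus T^*M$ with
\[
\{X+f+\xi,Y+g+\eta\} = [X,Y]+(Xg-Yf+m\,i_Y\xi)+(\Lie_X\eta-i_Yd\xi).
\]
This is a truncation of the bracket of massive type IIA supergravity; see \cite{hv} and the references there. The section $f+\xi$ acts through $(\alpha,\beta)=(df-m\xi,d\xi)$. Once more closedness is replaced by an equation linking consecutive degrees, here $d\alpha+m\beta=0$.

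\subsection{An algebroid which is not locally split}\label{exns}
On $M=\mathbb{R}^n$ let $E=TM\oplus TM$, with anchor the first projection and
\[
\{(X,X'),(Y,Y')\} = ([X,Y],\,[X,Y']+\operatorname{div}(X)Y).
\]
The Leibniz identity follows from $\operatorname{div}[X,Y]=X\operatorname{div}Y-Y\operatorname{div}X$. A splitting $X\mapsto(X,\phi X)$ is closed under the bracket only if $\Lie_X\phi=-\operatorname{div}(X)\,{\rm id}$ for all $X$. Taking traces gives $X(\operatorname{tr}\phi)=-n\operatorname{div}X$, which fails at the centre of any Euler vector field. So $E$ is transitive and of first order, but is not split on any non-empty open set.

\section{First order Leibniz algebroids}\label{first}
Throughout, $M$ is a connected manifold of dimension $n\ge1$. Repeated upper and lower indices are summed, and isomorphisms cover the identity unless we say otherwise.

\begin{defn}
A {\em Leibniz algebroid} is a vector bundle $E\to M$ with a bundle map $\rho:E\to TM$ and an $\mathbb{R}$-bilinear bracket on $\Gamma(E)$ such that the operators $\ad_a=\{a,\cdot\}$ satisfy
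\[
[\ad_a,\ad_b]=\ad_{\{a,b\}},\qquad \ad_a(fb)=f\ad_ab+\rho(a)(f)b.
\]
It is {\em first order} if there is a bundle map $\sigma:T^*M\otimes E\to\End(E)$, the {\em symbol}, with
\begin{equation}\label{symb}
\ad_{fa}=f\ad_a+\sigma(df,a).
\end{equation}
It is {\em transitive} if $\rho$ is surjective, and {\em locally split} if near each point $\rho$ has a right inverse whose image is closed under the bracket.
\end{defn}

First order Leibniz algebroids are called Loday algebroids in \cite{gkp}, \cite{lima}. The axioms imply $\rho\{a,b\}=[\rho a,\rho b]$. From now on $E$ is transitive and first order. For a covector $\xi$ we write $\xi(a)=\xi(\rho a)$, and we set
\[
S(a,b)=\{a,b\}+\{b,a\},\qquad \lambda(\xi,a,b)=\sigma(\xi,a)b+\xi(b)a.
\]
Then $S(fa,b)=fS(a,b)+\lambda(df,a,b)$. Since $\rho S=0$ we have $\rho\lambda=0$.

The following identities are essentially known: compare \cite[Section 2]{lima} and the closure conditions of \cite{bckt}.

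\begin{prop}
For sections $a,b,c$, $1$-forms $\xi,\eta$ and functions $f$,
\begin{align}
[\ad_c,\sigma(\xi,a)]&=\sigma(\Lie_{\rho c}\xi,a)+\sigma(\xi,\{c,a\}),\label{inv}\\
[\sigma(\eta,c),\sigma(\xi,a)]&=\xi(c)\sigma(\eta,a)-\eta(a)\sigma(\xi,c)+\sigma(\xi,\lambda(\eta,c,a)),\label{comm}\\
\ad_{\lambda(df,a,b)}&=-\sigma(df,S(a,b)),\label{key}\\
\sigma(\xi,\lambda(\xi,a,b))&=0.\label{clos}
\end{align}
\begin{proof}
Taking the commutator of (\ref{symb}) with $\ad_c$ gives (\ref{inv}) for exact $\xi$, and hence for all $\xi$. Replace $c$ by $fc$ in (\ref{inv}) and subtract $f$ times (\ref{inv}). The result is
\[
[\sigma(df,c),\sigma(\xi,a)]=\xi(c)\sigma(df,a)+\sigma(\xi,\sigma(df,c)a),
\]
which is (\ref{comm}). The Leibniz identity gives $\ad_{S(a,b)}=0$, and expanding $\ad_{S(fa,b)}=0$ gives (\ref{key}). Finally replace $a$ by $fa$ in (\ref{key}) and subtract $f$ times (\ref{key}). This leaves $2\sigma(df,\lambda(df,a,b))=0$.
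\end{proof}
\end{prop}

Let $N_p$ be the space of $a\in E_p$ with $\sigma(\xi,a)=0$ for all $\xi$. It lies in $\ker\rho$, because $\rho(\sigma(\xi,a)b)=-\xi(b)\rho(a)$. The flow of $\ad_c$ consists of automorphisms of $E$ covering the flow of $\rho(c)$. By transitivity, compositions of such flows carry any point of $M$ to any other, so $N$ is a subbundle. On sections of $N$ the map $\ad$ is a bundle map $N\to\End(E)$. Its kernel $Z$ is a subbundle for the same reason, and
\[
\Gamma(Z)=\{z\in\Gamma(E)\;|\;\ad_{fz}=0\text{ for all }f\}.
\]

\begin{prop}\label{sym}
The quotient $\bar E=E/Z$ is a Leibniz algebroid, and in $\bar E$ we have $\lambda(\xi,a,b)=\lambda(\xi,b,a)$.
\begin{proof}
If $z\in\Gamma(Z)$ then $f\{c,z\}=\{c,fz\}-\rho(c)(f)z$ is killed by $\ad$. So $\Gamma(Z)$ is a two-sided ideal. By (\ref{key}), $\ad$ kills $\lambda(df,a,b)-\lambda(df,b,a)$. This expression is $\mathcal{C}^\infty$-linear in $a$, so it is a section of $Z$.
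\end{proof}
\end{prop}

The operators $\ad_a$ and $\sigma(\xi,a)$ on $E$ depend only on the image of $a$ in $\bar E$, and we use the same notation when $a$ is a section of $\bar E$. We put $F=\ker\rho/Z$.

\section{Structure of transitive first order Leibniz algebroids}\label{struct}

\subsection{The symbol}
Let $e_1,\dots,e_n\in\bar E_p$ project to a basis of $T_pM$, with dual basis $\xi^1,\dots,\xi^n$, and set
\begin{equation}\label{defh}
h=\sigma(\xi^i,e_i).
\end{equation}
Then $\rho h=-\rho$. The following positivity statement is the reason that differential forms appear.

\begin{prop}\label{weights}
The eigenvalues of $h$ on $F_p$ lie in $\{0,1,\dots,n\}$ and do not depend on the $e_i$.
\begin{proof}
For $u\in F_p$ put $u'=\sigma(\xi,b)u=\lambda(\xi,b,u)\in F_p$. By (\ref{clos}) we have $\sigma(\xi,u')=0$, so Proposition \ref{sym} gives
$\sigma(\xi,c)u'=\lambda(\xi,c,u')=\lambda(\xi,u',c)=\xi(c)u'$. That is,
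\begin{equation}\label{idem}
\sigma(\xi,c)\sigma(\xi,b)=\xi(c)\sigma(\xi,b)\quad\text{on }F_p.
\end{equation}
Let $\mathfrak{s}$ be the span of all $\sigma(\xi,a)$ at $p$, let $\n_\xi=\sigma(\xi,F_p)$ and let $\n=\sum_i\n_{\xi^i}$. By (\ref{comm}), $\mathfrak{s}$ is a Lie algebra, $\n$ is an ideal of $\mathfrak{s}$ and each $\n_\xi$ is an ideal of $\n$. By (\ref{idem}), the product of two elements of $\n_\xi$ vanishes on $F_p$.

Let $B$ be a composition factor of the $\mathfrak{s}$-module $F_p$. In any non-zero $\n$-invariant subspace of $B$, the vectors killed by $\n_\xi$ therefore form a non-zero $\n$-invariant subspace. Applying this to $\xi^1,\dots,\xi^n$ in turn, we find a non-zero vector killed by $\n$. Such vectors form an $\mathfrak{s}$-submodule, so $\n$ acts trivially on $B$.

The $n$ summands of $h$ are idempotent on $F_p$ by (\ref{idem}), and they commute modulo $\n$ by (\ref{comm}). So on $B$ the operator $h$ is a sum of $n$ commuting idempotents. A different choice of the $e_i$ changes $h$ by an element of $\n$.
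\end{proof}
\end{prop}

Call a linear splitting $s:TM\to\bar E$ of the anchor {\em isotropic} if $\lambda(\xi,sX,sY)=0$ in $\bar E$ for all $\xi,X,Y$. For a vector space $T$ we identify $T^*\otimes T$ with $\gl(T)$ by letting $\xi\otimes X$ act as $Y\mapsto-\xi(Y)X$. It then acts on forms as $\xi\wedge i_X$.

\begin{prop}\label{forms}
There is a smooth isotropic splitting over $M$. For any isotropic splitting $s$, the map $\xi\otimes X\mapsto\sigma(\xi,sX)$ is a representation of $\gl(T_pM)$ on $E_p$. The map $s:T_pM\to\bar E_p$ is equivariant, and $F_p$ is a direct sum of copies of the representations $\wedge^kT_p^*M$, $0\le k\le n$.
\begin{proof}
Any smooth linear splitting defines, by (\ref{defh}), a smooth endomorphism $h$ of $\bar E$. Now $h+1$ maps $\bar E$ into $F$ and is invertible on $F$, so $\ker(h+1)$ is a complement to $F$. By (\ref{comm}) we have $[h,\sigma(\xi,a)]=\sigma(\xi,a+ha)$. Thus for $a,b\in\ker(h+1)$ the element $\lambda(\xi,a,b)$ lies in $F\cap\ker(h+1)=0$. So this complement is isotropic.

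If $s$ is isotropic, (\ref{comm}) reduces to the commutation relation of $\gl(T_pM)$, and isotropy itself says that $s$ is equivariant. By (\ref{idem}) the diagonal matrix units act on $F_p$ as commuting idempotents. Hence the centre acts diagonalizably and $F_p$ is completely reducible. Every highest weight has the form $(1,\dots,1,0,\dots,0)$, and these are the highest weights of the exterior powers.
\end{proof}
\end{prop}

\subsection{Local splittings}
We construct a splitting from a lift of the Euler vector field. The idea of using such lifts comes from Bursztyn, Lima and Meinrenken \cite{blm}; see also \cite{bblm}, \cite{lima}. Proposition \ref{weights} makes it work for an arbitrary symbol, through the following standard fact.

\begin{prop}\label{euler}
Let $B$ be a smooth $r\times r$ matrix function near $0\in\mathbb{R}^n$ such that the eigenvalues of $B(0)$ have positive real part. Then $x^i\partial_i+B$ is bijective on $\mathcal{C}^\infty(U,\mathbb{R}^r)$ for every sufficiently small ball $U$ centred at $0$.
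\begin{proof}
There are an inner product and $c>0$ with $\langle B(x)v,v\rangle\ge c|v|^2$ on a small ball $U$. Define $G_t(x)$ by $\dot G_t(x)=-G_t(x)B(e^{-t}x)$ and $G_0=1$. The propagator of this equation from time $t'$ to time $t\ge t'$ has norm at most $e^{-c(t-t')}$. Each $x$-derivative of $G_t$ solves the same equation with an inhomogeneous term, which is $O(e^{-t})$ times lower derivatives. By induction and variation of constants, all $x$-derivatives of $G_t$ are $O(e^{-ct})$.

The operators $(R_tu)(x)=G_t(x)u(e^{-t}x)$ form a semigroup with generator $-(x^i\partial_i+B)$, and $R_tu$ decays exponentially, with all derivatives, on compact sets. Therefore $\int_0^\infty R_t\,dt$ is a two-sided inverse of $x^i\partial_i+B$.
\end{proof}
\end{prop}

\begin{thm}\label{split}
For every transitive first order Leibniz algebroid $E$, the quotient $\bar E=E/Z$ is locally split.
\begin{proof}
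Take coordinates centred at $p$, sections $\tilde e_i$ of $\bar E$ lifting $\partial_i$, and put $\epsilon=x^i\tilde e_i$. By (\ref{symb}), in a trivialization of $F$ we have $\ad_\epsilon=x^i\partial_i+B$ with $B(0)=h$. By Propositions \ref{weights} and \ref{euler}, both $\ad_\epsilon+1$ and $\ad_\epsilon+2$ are bijective on sections of $F$ over a small ball.

The section $(\ad_\epsilon+1)\tilde e_i$ has zero anchor. We can therefore correct $\tilde e_i$ by a section of $F$ to obtain a lift $e_i$ of $\partial_i$ with $\ad_\epsilon e_i=-e_i$. Then $\{e_i,e_j\}$ is a section of $F$ killed by $\ad_\epsilon+2$. By (\ref{inv}), $\lambda(dx^k,e_i,e_j)$ is a section of $F$ killed by $\ad_\epsilon+1$. Both must vanish. Hence
\[
\{fe_i,ge_j\}=f(\partial_ig)e_j-g(\partial_jf)e_i,
\]
and $s(X)=X^ie_i$ is an isotropic splitting closed under the bracket.
\end{proof}
\end{thm}

\section{Derived bracket construction}\label{dbc}
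We now build the models. They are derived brackets \cite{kos}, obtained by adding a differential and a representation to the construction of \cite[Section 7]{bar}. Related constructions from dg bundles over $T[1]M$ appear in \cite{sev}, \cite{ks}, \cite{lru}.

\subsection{Admissible triples}
Let $T=\mathbb{R}^n$ and let $A=A_{-n-1}\oplus\dots\oplus A_0$ be a finite-dimensional differential graded Lie algebra, with differential $\delta$ of degree $1$. For $A$-valued forms we use the total degree and the conventions
\begin{equation}\label{signs}
\begin{aligned}
{}[\alpha\otimes a,\beta\otimes b]&=(-1)^{|a||\beta|}\alpha\wedge\beta\otimes[a,b],\\
\delta(\alpha\otimes a)&=(-1)^{|\alpha|}\alpha\otimes\delta a.
\end{aligned}
\end{equation}
The operators $d$, $i_X$ and $\xi\wedge$ act on the first factor. Put
\begin{equation}\label{spaces}
\n=\bigoplus_{k=1}^n\wedge^kT^*\otimes A_{-k},\quad K=A_0\oplus\n,\quad F=\bigoplus_{k=1}^{n+1}\wedge^{k-1}T^*\otimes A_{-k}.
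\end{equation}
In the model algebroid $\n$ and $F$ will agree with the spaces so named above. The Lie algebra $\gl(T)\ltimes K$ acts on $W=T\oplus F$, with $\kappa\in K$ acting by
\begin{equation}\label{act}
\kappa\cdot(X+u)=-i_X\kappa+[\kappa,u].
\end{equation}

\begin{defn}
An {\em admissible triple} $(A,V,\pi)$ consists of
\begin{itemize}
\item{a differential graded Lie algebra $A$ as above, with $\delta:A_{-1}\to A_0$ surjective and $\delta:A_{-n-1}\to A_{-n}$ injective,}
\item{a finite-dimensional representation $V$ of $\gl(T)\ltimes K$ on which $A_0$ acts faithfully,}
\item{an equivariant surjection $\pi:V\to W$.}
\end{itemize}
An {\em isomorphism} of triples is an isomorphism $A\to A'$ of differential graded Lie algebras together with a linear isomorphism $V\to V'$ which intertwines the actions and the maps $\pi,\pi'$. Here the identity is used on $T$ and $\gl(T)$.
\end{defn}

Let $G$ be the automorphism group of the triple. It is a linear algebraic group acting faithfully on $V$, and its Lie algebra $\mathfrak{g}$ contains $A_0$ as an ideal. Replacing $A_0$ by $\mathfrak{g}$ gives a differential graded Lie algebra $\tilde A\supseteq A$. By (\ref{act}), $\mathfrak{g}\oplus\n$ acts faithfully on $V$. The elements of $\n$ act nilpotently, since they raise the generalized eigenvalues of $dx^i\otimes\partial_i$.

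The action of $\gl(T)$ on $V$ integrates to ${\rm GL}^+(T)={\rm SL}(T)\times\mathbb{R}_{>0}$. We extend it to ${\rm GL}(T)$ by letting the reflection in the first coordinate act as $(-1)^{\lfloor{\rm Re}\,\mu\rfloor}$ on the generalized $\mu$-eigenspace of $dx^1\otimes\partial_1$. On tensor representations, where the eigenvalues are integers, this rule gives the usual action. It follows that we obtain a representation of ${\rm GL}(T)$ commuting with $G$, for which $\pi$ and the action of $\gl(T)\ltimes K$ are equivariant. So on any $n$-manifold $U$ we have associated bundles $V_U$, $W_U$, $\n_U$, $K_U$. In coordinates their Lie derivative is
\[
\Lie_X=X^i\partial_i+(\partial_jX^i)\,dx^j\otimes\partial_i.
\]

\subsection{The brackets}
Let $D=d+\delta$. A {\em Maurer-Cartan element} is an element $\cH$ of degree $1$ in $\Omega^*(U)\otimes\tilde A$ with $D\cH+\frac12[\cH,\cH]=0$. For sections $v,w$ of $V_U$ with $\pi v=X+u$, define $\rho(v)=X$ and
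\begin{equation}\label{bracket}
\{v,w\}_\cH=\Lie_Xw+(i_X\cH+Du+[\cH,u])\cdot w.
\end{equation}
The bracket determines $\cH$, through the term $i_X\cH$. For $\cH=0$ we call it the {\em standard bracket} of the triple. For $g:U\to G$ and $\nu\in\Gamma(\n_U)$ put
\begin{equation}\label{gauge}
g*\cH=g\cH-dg\,g^{-1},\qquad e^\nu*\cH=\cH-\frac{e^{\ad\nu}-1}{\ad\nu}(D\nu+[\cH,\nu]).
\end{equation}

\begin{prop}\label{model}
The bracket (\ref{bracket}) makes $V_U$ a transitive first order Leibniz algebroid, with $\sigma(\xi,v)=\xi\otimes X+\xi\wedge u$ and $Z=\ker\pi$. For $\Phi=g$ or $\Phi=e^\nu$, the element $\Phi*\cH$ is Maurer-Cartan and $\Phi\{v,w\}_\cH=\{\Phi v,\Phi w\}_{\Phi*\cH}$.
\begin{proof}
The symbols $i_X,\Lie_X,D$ with the Cartan relations span a graded Lie algebra acting on $\Omega^*(U)\otimes\tilde A$ by derivations. Let $\mathcal{C}$ be the semi-direct product. Identifying $X$ with $i_X$, we have $\mathcal{C}^{-1}=\Gamma(W_U)$. The Lie algebra $\mathcal{C}^0$ acts on $\Gamma(V_U)$, and $\pi$ intertwines this with the adjoint action on $\mathcal{C}^{-1}$. With $Q=D+\cH$ we have $[Q,Q]=0$ and $\{v,w\}_\cH=[Q,\pi v]\cdot w$. Hence
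\[
[Q,\pi\{v,w\}_\cH]=[Q,[[Q,\pi v],\pi w]]=[[Q,\pi v],[Q,\pi w]],
\]
which gives the Leibniz identity. The anchor rule and the symbol are read off from (\ref{bracket}). We find that $N$ is the preimage under $\pi$ of $\wedge^nT^*U\otimes A_{-n-1}$. On $N$ we have $\ad_v=\delta u$, and $\delta$ is injective there, so $Z=\ker\pi$.

The automorphism $e^{\ad\nu}$ of $\mathcal{C}$ sends $Q$ to $D+e^\nu*\cH$, which proves the claim for $e^\nu$. The claim for $g$ follows from $gDg^{-1}=D-[dg\,g^{-1},\cdot]$ and $g\Lie_Xg^{-1}=\Lie_X-i_X(dg\,g^{-1})$.
\end{proof}
\end{prop}

Since the symbol does not depend on $\cH$, the maps $e^\nu$ preserve $\rho$ and $\sigma$. Let $s_0:T\to W$ be the inclusion.

\begin{prop}\label{torsor}
Every isotropic splitting of $W_U$ equals $e^\nu s_0$ for a unique $\nu\in\Gamma(\n_U)$. The same holds in a single fibre.
\begin{proof}
In $W$ we have
\[
\lambda(\xi,X+u,Y+u')=\xi\wedge(i_Xu'+i_Yu+[u,u']).
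\]
The last factor has form degree at most $n-1$. So $sX=X+b(X)$ is isotropic if and only if
\[
i_Xb(Y)+i_Yb(X)+[b(X),b(Y)]=0.
\]
Write $b_k$ for the $A_{-k}$-component of $b$ and suppose $b_l=0$ for $l<k$. Then $i_Xb_k(Y)+i_Yb_k(X)=0$, so $b_k(X)=-i_X\nu_k$ for an $A_{-k}$-valued $k$-form $\nu_k$. The isotropic splitting $e^{-\nu_k}s$ has vanishing components for $l\le k$. Existence follows by induction, because $\exp\n$ is a group. If $e^\nu s_0=s_0$, then the lowest component of $\nu$ is killed by all $i_X$, so $\nu=0$. This gives uniqueness.
\end{proof}
\end{prop}

\begin{prop}\label{iso}
Let $\Phi:(V_U,\{\,,\}_\cH)\to(V'_U,\{\,,\}_{\cH'})$ be an isomorphism between algebroids constructed from two admissible triples, with $U$ non-empty. Then the triples are isomorphic. Once they are identified, $\Phi=ge^\nu$ for unique $g:U\to G$ and $\nu\in\Gamma(\n_U)$, and $\cH'=g*(e^\nu*\cH)$. We have $\nu=0$ if and only if $\Phi$ preserves $s_0$.
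\begin{proof}
The map $\Phi$ preserves $\rho$, $\sigma$ and $Z$. By Proposition \ref{torsor} there is a unique $\nu$ such that $g=\Phi e^{-\nu}$ preserves $s_0$. By Proposition \ref{model}, $g$ is an isomorphism from the bracket of $e^\nu*\cH$ to that of $\cH'$.

Since $\sigma(\xi,s_0X)=\xi\otimes X$, the map $g$ is $\gl(T)$-equivariant in each fibre. It is thus a smooth family of linear isomorphisms $V\to V'$, inducing isomorphisms $A_{-k}\to A'_{-k}$ for $k\ge1$. Since $\sigma(\xi,u)=\xi\wedge u$, it intertwines the actions of $\n$ and $\n'$.

If $u$ is a section of $F$ of form degree $k$, then by (\ref{bracket}) $\delta u$ is the component of $\ad_u$ of weight $k$ for $dx^i\otimes\partial_i$. Hence $g(\delta u)g^{-1}=\delta'(gu)$. So $g$ conjugates $A_0=\delta A_{-1}$ to $A'_0$ and respects the differentials. The bracket of $A$ is determined by the commutator in $A_0$ and the action of $K$ on $F$, so $g$ respects it too. Therefore each value of $g$ is an isomorphism of triples. The formula for $\cH'$ follows from Proposition \ref{model}.
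\end{proof}
\end{prop}

\section{Local classification}\label{local}

\begin{thm}\label{main}
Let $E$ be a transitive first order Leibniz algebroid on a connected $n$-manifold. There is an admissible triple $(A,V,\pi)$, unique up to isomorphism, such that every point has a neighborhood $U$ on which $E$ is isomorphic to $V_U$ with the standard bracket. Conversely, every admissible triple arises in this way.
\begin{proof}
The converse is Proposition \ref{model}. By Proposition \ref{iso}, triples describing $E$ on overlapping open sets are isomorphic. So it suffices to construct a triple near a given point.

Take a ball $U$ and sections $e_i$ as in the proof of Theorem \ref{split}. The operators $\ad_{e_i}$ on $E|_U$ commute, so they define a flat connection and a trivialization $E|_U=U\times V$. They are derivations of the bracket. Hence $\rho$, $\sigma$, $Z$ and $s$ are constant, and so is the bracket of two constant sections. Let $\pi:V\to V/Z=T\oplus F$ be the projection. By Proposition \ref{forms}, $V$ is a representation of $\gl(T)$ and $F$ has the form (\ref{spaces}) for some vector spaces $A_{-1},\dots,A_{-n-1}$.

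For $v\in T\oplus F$ let $\tau(v)\in\End(V)$ be the action of the constant section $v$ on constant sections, so that $\tau(T)=0$. By (\ref{symb}), for arbitrary sections,
\begin{equation}\label{adloc}
\ad_{X+u}=\Lie_X+\sigma(dx^i,\partial_iu)+\tau(u).
\end{equation}
Linear vector fields act by derivations, so $\sigma$ and $\tau$ are $\gl(T)$-equivariant. The Leibniz identity, and (\ref{key}) with $f$ linear, give
\begin{align}
\tau(\tau(v)w)&=[\tau(v),\tau(w)],\label{t1}\\
\tau(\lambda(\xi,v,w))&=-\sigma(\xi,\tau(v)w+\tau(w)v).\label{t2}
\end{align}
In the rest of the proof $u,u'$ are elements of the vector space $F$.\\

{\em The Lie algebra $K$.} By Proposition \ref{sym},
\[
\lambda(\xi,u,X)=\lambda(\xi,X,u)=\xi\wedge i_Xu.
\]
So (\ref{clos}) gives $\sigma(\xi,\xi\wedge i_Xu)=0$. The elements $\xi\otimes(\xi\wedge i_Xu)$ span the kernel of the wedge product $T^*\otimes F\to\n$, with $\n$ as in (\ref{spaces}). Hence $\sigma(\xi,u)$ factors through an equivariant map $\n\to\End(V)$. In $V/Z$ we have
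\[
\sigma(\xi,u)X=\xi\wedge i_Xu-\xi(X)u=-i_X(\xi\wedge u),
\]
so this map is injective. We regard $\n$ as a subspace of $\End(V)$, and then $\sigma(\xi,u)=\xi\wedge u$.

Define $A_0=\tau(A_{-1})\subseteq\End(V)$. Its elements commute with $\gl(T)$, so $A_0\cap\n=0$. They map $V/Z$ into $F$, which contains no copy of $T$, so they kill $T$. By (\ref{inv}), (\ref{comm}) and (\ref{t1}), $K=A_0\oplus\n$ is closed under commutators. For all $\kappa\in K$ we have $\kappa X=-i_X\kappa$ in $V/Z$.\\

{\em The differential.} By (\ref{t2}), $\tau(\xi\wedge i_Xu)=-\xi\wedge(\tau(u)X)\in\n$. Thus $\tau$ maps the forms of positive degree in $F$ into $\n$, and so $\tau(F)\subseteq K$. By Schur's lemma there are unique maps $\delta:A_{-k}\to A_{-k+1}$ with $\tau(u)=\delta u$, in the convention (\ref{signs}). Put $\delta A_0=0$. Taking $v=u$ and $w=X$ in (\ref{t1}) gives $i_X\delta^2u=0$, whence $\delta^2=0$.

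By construction $\delta A_{-1}=A_0$. If $u\in\wedge^nT^*\otimes A_{-n-1}$ and $\delta u=0$, then $\ad_{fu}=df\wedge u+f\delta u=0$ for all $f$, so $u=0$ by the definition of $Z$. Thus $\delta$ is injective on $A_{-n-1}$.\\

{\em The bracket.} An equivariant map $\wedge^pT^*\otimes\wedge^qT^*\to\wedge^rT^*$ is a multiple of the wedge product if $r=p+q$, and is zero otherwise. So there are unique bilinear maps $[\,,]:A_{-i}\times A_{-j}\to A_{-i-j}$, for $i\ge0$, $j\ge1$ and $i+j\le n+1$, such that $\kappa u=[\kappa,u]$ in the convention (\ref{signs}). On $A_0\times A_0$ take the commutator, define the bracket on $A_{-i}\times A_0$ by skew-symmetry, and let brackets of degree below $-n-1$ vanish.

We have $\lambda(\xi,u,u')=\xi\wedge[u,u']$, and this is symmetric in $u,u'$. If $u,u'$ have coefficients $a\in A_{-i}$ and $b\in A_{-j}$ with $i+j\le n+1$, then this form has degree $i+j-1\le n$, so the wedge product can be chosen non-zero. It follows that $[a,b]=-(-1)^{ij}[b,a]$. So the bracket on $A$ is graded skew-symmetric.

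For $\kappa,\kappa'\in K$ we have, in $V/Z$,
\[
(\kappa\kappa'-\kappa'\kappa)X=-[\kappa,i_X\kappa']+[\kappa',i_X\kappa]=-i_X[\kappa,\kappa'].
\]
So the commutator agrees with $[\kappa,\kappa']$ in positive form degree, and it does so in degree zero by definition. Since $F$ is a $K$-module, we conclude that
\[
[[\kappa,\kappa'],u]=[\kappa,[\kappa',u]]-[\kappa',[\kappa,u]].
\]
For coefficients of degrees $-i,-j,-k$ with $k\ge1$, this is an identity of forms of degree $i+j+k-1$. It gives the Jacobi identity for the coefficients whenever $i+j+k\le n+1$. By graded skew-symmetry, the only cases left are three elements of $A_0$ and total degree below $-n-1$, and both are clear. Thus $A$ is a graded Lie algebra.\\

{\em Compatibility.} Put
\[
\Delta(a,b)=\delta[a,b]-[\delta a,b]-(-1)^{|a|}[a,\delta b].
\]
This is graded skew-symmetric, and the same expression for $A$-valued forms satisfies $\Delta(\alpha\otimes a,\beta\otimes b)=\pm\alpha\wedge\beta\otimes\Delta(a,b)$. Let $a\in A_{-i}$ and $b\in A_{-j}$.

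If $i=j=0$ or $i+j>n+2$, all terms of $\Delta(a,b)$ vanish. If $i=0$ and $j\ge1$, then (\ref{t1}) with $v\in A_{-1}$ gives $\delta[a,u]=[a,\delta u]$, so $\Delta(a,b)=0$. Next, (\ref{t2}) gives
\[
\delta(\xi\wedge[u,u'])=-\xi\wedge([\delta u,u']+[\delta u',u]),
\]
that is, $\xi\wedge\Delta(u,u')=0$. So $\Delta(a,b)=0$ if $i,j\ge1$ and $i+j\le n+1$. Finally let $i+j=n+2$. Applying the cases already proved to the pairs $(\delta a,b)$ and $(a,\delta b)$, we get
\[
\delta\Delta(a,b)=(-1)^{|a|}[\delta a,\delta b]-(-1)^{|a|}[\delta a,\delta b]=0.
\]
Since $\Delta(a,b)\in A_{-n-1}$, where $\delta$ is injective, $\Delta(a,b)=0$.\\

We have shown that $(A,V,\pi)$ is an admissible triple. Equation (\ref{adloc}) now reads $\ad_{X+u}=\Lie_X+du+\delta u$, which is the standard bracket.
\end{proof}
\end{thm}

We call $(A,V,\pi)$ the {\em type} of $E$. The two additional hypotheses of \cite{bar} can be read off from it.

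\begin{prop}\label{hyp}
Let $E$ have type $(A,V,\pi)$.
\begin{enumerate}
\item{Locally, the sheaf of operators $\ad_a$ is the semi-direct product of the sheaf of vector fields with the sheaf of $D$-closed sections of $K_U$. These are the $d$-closed sections if and only if $\delta$ vanishes on $A_{-1},\dots,A_{-n}$.}
\item{$E$ is locally split if and only if $\rho:V\to T$ has a $\gl(T)$-equivariant right inverse. In particular this holds if the centre of $\gl(T)$ acts semisimply on $V$.}
\end{enumerate}
\begin{proof}
On a ball the Poincar\'e lemma gives $H^0(\Omega^*(U)\otimes A,D)=H^0(A)=0$, so the sections $Du$ are exactly the $D$-closed sections of $K_U$. If $\delta$ vanishes on $A_{-1},\dots,A_{-n}$ then $D=d$ on $K_U$. If not, some constant section is not $D$-closed. This proves the first statement.

Let $j:T\to V$ be an equivariant right inverse. Then $\pi j=s_0$, since $F$ contains no copy of $T$. So $\{jX,jY\}=\Lie_X(jY)=j[X,Y]$. Conversely, let $j$ be a local splitting closed under the bracket. Then $S(jX,jY)=0$ for all vector fields, so $\lambda(\xi,jX,jY)=0$ in $E$ itself. Work in one fibre. By Proposition \ref{torsor} we may compose $j$ with some $e^{-\nu}$ to arrange $\pi j=s_0$. The vanishing of $\lambda$ then reads $(\xi\otimes X)jY=-\xi(Y)jX$, which is equivariance.
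\end{proof}
\end{prop}

When both conditions hold we are in the situation of \cite[Theorem 6.1]{bar}. Our $A_{-n-1}$ is then the space $C/\ker\tau$ in the notation of that theorem.

\begin{ex}
Let $n\ge2$. In Section \ref{excour} we have $V=W$, $A_{-2}=\mathbb{R}$, $A_{-1}=\mathfrak{q}$ and $A_0=\ad(\mathfrak{q})$. The differential is $\ad:A_{-1}\to A_0$, and the bracket $A_{-1}\times A_{-1}\to A_{-2}$ is the inner product. In Section \ref{exrom} we have $V=W$, and $A$ is abelian with $A_{-2}=A_{-1}=\mathbb{R}$ and $\delta=m$. In Section \ref{exns} we have $A=0$, and $V$ is a non-split extension of $T$ by $T$.
\end{ex}

\begin{ex}\label{second}
At second order the symmetries need not be differential forms. Let $E=TM\oplus(J^1TM\otimes TM)$. There is a first order operator $P:\Gamma(J^1TM\otimes TM)\to\Gamma(TM)$ with $P(j^1k\otimes X)=[X,k]$. Indeed, if $j^1k\otimes X$ has the vector-valued components $u^i=X^ik$ and $u^i_j=X^i\partial_jk$, we can take
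\[
Pu=u^i_i-dx^j(\partial_ju^i-u^i_j)\partial_i.
\]
The sections $j^1k\otimes X$ span additively, so $P$ is natural.

Let ${\rm Vect}(M)\ltimes\Gamma(TM)$, with abelian second factor, act on $\Gamma(E)$ by Lie derivatives and by $k\cdot(Y+u')=-j^1k\otimes Y$. The map $X+u\mapsto(X,Pu)$ is equivariant. Hence
\[
\{X+u,Y+u'\}=\Lie_X(Y+u')-j^1(Pu)\otimes Y
\]
is a transitive Leibniz bracket of second order. Since $P$ is locally surjective, the inner symmetries with zero anchor form a copy of the sheaf of all vector fields. An Euler vector field has the eigenvalue $-1$ on the germs of this sheaf at its centre. It has no negative eigenvalue on germs of differential forms there.
\end{ex}

\section{Twisting and global classification}\label{twist}
Fix an admissible triple with automorphism group $G$. By Propositions \ref{model} and \ref{iso}, the automorphisms of the standard bracket over $U$ are exactly the maps $ge^\nu$ with
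\[
g^{-1}dg+\frac{e^{\ad\nu}-1}{\ad\nu}D\nu=0.
\]
If $A_0=0$ the second term has no component in $\Omega^1(U)\otimes\mathfrak{g}$, so the condition is that $g$ is locally constant and $D\nu=0$. Thus for the algebroids twisted in \cite[Section 8]{bar}, inner automorphisms and flat $G$-connections account for all twistings. In general the connection has curvature.

\begin{defn}
A {\em flat superconnection} on $M$ consists of a principal $G$-bundle $P$, a connection $\nabla$ on $P$ with curvature $R$, and a form $H=H_2+\dots+H_n$ with $H_{k+1}\in\Omega^{k+1}(M,P\times_GA_{-k})$, such that
\begin{equation}\label{mc}
R+d_\nabla H+\delta H+\tfrac12[H,H]=0.
\end{equation}
\end{defn}

In a trivialization of $P$ with connection form $\omega$, equation (\ref{mc}) says that $\omega+H$ is Maurer-Cartan. So a flat superconnection is given by a cocycle $g_{\alpha\beta}$ with values in $G$ and Maurer-Cartan elements satisfying $\cH_\alpha=g_{\alpha\beta}*\cH_\beta$. By Proposition \ref{model} the brackets $\{\,,\}_{\cH_\alpha}$ patch together to a Leibniz algebroid $E(P,\nabla,H)$.

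A section $\nu$ of $\bigoplus_{k\ge1}\wedge^kT^*M\otimes(P\times_GA_{-k})$ acts on flat superconnections by (\ref{gauge}) in each trivialization. This is well defined because $ge^\nu=e^{g\nu}g$. Two flat superconnections are {\em gauge equivalent} if they differ by such a transformation followed by an isomorphism of principal bundles.

\begin{thm}\label{global}
The map $(P,\nabla,H)\mapsto E(P,\nabla,H)$ induces a bijection from gauge equivalence classes of flat superconnections on $M$ to isomorphism classes of transitive first order Leibniz algebroids on $M$ of type $(A,V,\pi)$.
\begin{proof}
By Theorem \ref{main}, $E(P,\nabla,H)$ has some type, and by Proposition \ref{iso} this type is $(A,V,\pi)$. Gauge equivalent superconnections give isomorphic algebroids by Proposition \ref{model}.

Conversely, an isomorphism $E(P,\nabla,H)\to E(P',\nabla',H')$ has the form $g_\alpha e^{\nu_\alpha}$ in local trivializations, by Proposition \ref{iso}. Uniqueness of this factorization gives $\nu_\alpha=g_{\alpha\beta}\nu_\beta$ and $g_\alpha g_{\alpha\beta}=g'_{\alpha\beta}g_\beta$. So the $\nu_\alpha$ define a global section and the $g_\alpha$ an isomorphism $P\to P'$. Since $\cH'_\alpha=g_\alpha*(e^{\nu_\alpha}*\cH_\alpha)$, this is a gauge equivalence.

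Finally let $E$ have type $(A,V,\pi)$. Choose a global isotropic splitting $s$ of $\bar E$ by Proposition \ref{forms}, and isomorphisms $\psi_\alpha$ from $E|_{U_\alpha}$ to the standard bracket by Theorem \ref{main}. By Proposition \ref{torsor} there are $\nu_\alpha$ such that $e^{\nu_\alpha}\psi_\alpha$ carries $s$ to $s_0$. This map carries the bracket of $E$ to that of $\cH_\alpha=e^{\nu_\alpha}*0$. The resulting transition maps preserve $s_0$. By Proposition \ref{iso} they are $G$-valued functions $g_{\alpha\beta}$ with $\cH_\alpha=g_{\alpha\beta}*\cH_\beta$. So $E$ comes from a flat superconnection.
\end{proof}
\end{thm}

\begin{ex}
For the type of Section \ref{excour}, equation (\ref{mc}) becomes
\[
R+\delta H_2=0,\qquad d_\nabla H_2=0,\qquad d_\nabla H_3+\tfrac12\langle H_2\wedge H_2\rangle=0.
\]
When the structure group acts trivially on $A_{-2}$, these are the known equations for a transitive Courant algebroid \cite{sev}, \cite{csx}.
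\end{ex}

\section{Relation to exceptional generalized geometry}\label{egg}
In exceptional generalized geometry one prescribes the anchor and symbol and asks which brackets they admit. Theorem \ref{main} gives a general criterion for local uniqueness.

\begin{prop}
Suppose that at some point $p$ the eigenvalues of $h$ on $\ker\rho_p$ include neither $0$ nor two consecutive integers. Then $\delta=0$, and $E$ is determined up to local isomorphism by $(E_p,\rho_p,\sigma_p)$.
\begin{proof}
The eigenvalues of $h$ on $F_p$ are the numbers $k-1$ with $k\ge1$ and $A_{-k}\neq0$. So $A_{-1}=0$, hence $A_0=0$, and no two consecutive components of $A$ are non-zero. Thus $\delta=0$, which forces $A_{-n-1}=0$ and $Z_p=N_p$. The proof of Theorem \ref{main} then builds the triple from $\rho_p$, $\sigma_p$ and an isotropic splitting of $E_p/N_p$. By Proposition \ref{torsor}, any two such splittings are related by a linear map preserving $\rho_p$ and $\sigma_p$.
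\end{proof}
\end{prop}

\begin{ex}
For M-theory in dimension at most $7$, the kernel of the anchor is
\[
\wedge^2T^*M\oplus\wedge^5T^*M\oplus(\wedge^7T^*M\otimes T^*M),
\]
and the eigenvalues of $h$ lie in $\{2,5,8\}$. For the type IIB algebroids of \cite{bhvw2} they lie in $\{1,3,5\}$. The criterion applies in each case. So the local uniqueness of the Leibniz algebroids underlying the classifications in \cite{bhvw}, \cite{bhvw2} and \cite{hmvw} follows from the list of eigenvalues alone.
\end{ex}

\begin{ex}
For type IIA in dimension $5$ the eigenvalues are $0,1,2,4,5$, and the criterion does not apply. Hul\'ik and Valach \cite{hv} found two deformations in this case. Both are differentials in our description: the Romans mass gives a non-zero map $\delta:A_{-2}\to A_{-1}$, and the other deformation gives a non-zero map $\delta:A_{-1}\to A_0$.
\end{ex}

\end{document}
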